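\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=17cm,textheight=22cm]{geometry}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{pro}{Proposition}

\begin{document}

\title{On the phase diagram of the Hermitian random matrix model with an arbitrary number of cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The singular sector of the Hermitian random matrix model in the large $N$ limit is determined for any number of cuts and for all types of singular points. For potentials of degree $2d$ an explicit homeomorphism is constructed between the whole parameter space and the space of monic real polynomials of degree $2d$ which take negative values. The real roots of the polynomial are the endpoints and the singular points of the eigenvalue density, so that the singular sector becomes a real discriminant. For arbitrary analytic potentials it is proved that every singularity class is an analytic submanifold of explicit codimension, and that the phase diagram of every transversal family is locally homeomorphic to a product of discriminants. The quartic model shows that these equivalences cannot in general be of class $C^2$.
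\end{abstract}

\section{Introduction}

The Hermitian matrix ($H$) model with potential $V$ and temperature $T>0$ is defined by the integral
\[
Z_N=\int \d H\,\exp\Big(-\frac{N}{T}\,\mathrm{tr}\,V(H)\Big)
\]
over $N\times N$ Hermitian matrices. Let $V$ be real analytic and confining, that is, $V(x)/\log|x|\to+\infty$ as $|x|\to\infty$. As $N\to\infty$ the eigenvalues fill finitely many intervals (\emph{cuts}) with a density $\rho$ \cite{dkm}. For a suitable constant $\ell$ the effective potential
\begin{equation}\label{eff}
\varphi(x)=V(x)-2\,T\int\log|x-x'|\,\rho(x')\,\d x'-\ell
\end{equation}
is zero on the cuts and nonnegative elsewhere. The possible local behaviours of $\rho$ and $\varphi$ are known \cite{dkmvz,km}. We record them by giving each $c\in\R$ a multiplicity
\begin{equation}\label{mult}
\mu(c)=\begin{cases}
2k+1 & \mbox{if $c$ is an endpoint of a cut and $\rho\asymp|x-c|^{2k+1/2}$},\\
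2k & \mbox{if $c$ is interior to a cut and $\rho\asymp(x-c)^{2k}$},\\
2k & \mbox{if $c$ lies outside the cuts and $\varphi\asymp(x-c)^{2k}$},
\end{cases}
\end{equation}
where $k\geq0$. If $c_1<\dots<c_r$ are the points of positive multiplicity, we call
\begin{equation}\label{root}
\bmu=(\mu_1,\dots,\mu_r),\quad \mu_i=\mu(c_i),\qquad R(\lambda)=\prod_{i=1}^r(\lambda-c_i)^{\mu_i},
\end{equation}
the \emph{word} and the \emph{root polynomial} of $(V,T)$. The pairs $(V,T)$ with a given word form a class $\M_{\bmu}$. The \emph{singular sector}, on which phase transitions and double scaling limits take place, is the union of the classes with some $\mu_i\geq2$.

Konopelchenko, Mart\'{\i}nez Alonso and Medina \cite{kmm} analyzed the one-cut (zero genus) case by means of Euler-Poisson-Darboux (EPD) equations. They divided the singular solutions of the endpoint equations into classes $\M^{\rm sing}_{H,n_1,n_2}$, on which $\rho$ has exponents $n_i+1/2$ at the two endpoints. They also described each class by $n_1+n_2$ constraints and related it to the Benney hierarchy. That classification does not impose the inequalities $\rho\geq0$, $\varphi\geq0$, and so it does not see the merging or the birth of cuts. Its multi-cut continuation \cite{kmm2} deals with complex spectral curves, again without inequalities.

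For the real problem it is known that regular potentials are generic \cite{km,cf}. The transitions produced by varying $T$ were studied in \cite{amm,mor}, and quartic phase diagrams in \cite{mor,cg}. The regular one-cut and two-cut phases were shown to be connected in \cite{cgm}, and deformations within the regular phases with more cuts were constructed in \cite{cfww}. To our knowledge, the way in which all the classes fit together has not been determined in general, either globally or near a singular point.

In this paper we solve both problems. The results are the following.
\begin{enumerate}
\item Let $V=\lambda^{2d}+\sum_{k=1}^{2d-1}t_k\lambda^k$ and $\bt=(T,t_1,\dots,t_{2d-1})$. There is an explicit homeomorphism $P\mapsto\bt$ from the set of monic real polynomials of degree $2d$ which take negative values onto $(0,\infty)\times\R^{2d-1}$, such that
\begin{equation}\label{main}
\mu(c)=\mbox{multiplicity of $c$ as a root of $P$},\qquad\mbox{for all $c\in\R$}.
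\end{equation}
The cuts form the closure of $\{P<0\}$. The term $\lambda^{2d}$ may be replaced by any real analytic $U$ with $\inf U^{(2d)}>0$. This determines which classes exist, their topology and their adjacencies (Propositions \ref{global} and \ref{classes}).
\item In the space of all analytic potentials $\M_{\bmu}$ is locally given by
\begin{equation}\label{kappa}
\kappa=\sum_{i=1}^r(\mu_i-1)
\end{equation}
independent analytic constraints. In every $C^1$ family transversal to $\M_{\bmu}$ there are continuous local coordinates in which each $c_i$ splits exactly as the real roots of $x^{\mu_i}+\tau_{i2}x^{\mu_i-2}+\dots+\tau_{i\mu_i}$, independently of the other points (Propositions \ref{local}--\ref{versal}).
\item Already for $d=2$ no such equivalence is a $C^2$ diffeomorphism (Proposition \ref{nosmooth}).
\end{enumerate}
For $\bmu=(n_1+1,n_2+1)$ formula \eqref{kappa} gives the $n_1+n_2$ constraints of \cite{kmm}. The Benney side of \cite{kmm} is not pursued here.

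The proof rests on a decomposition which is common to polynomials and to eigenvalue densities. A polynomial $P$ as above is, in a unique way, a positive combination of a chain of real-rooted polynomials. An eigenvalue density is, in a unique way, a positive combination of a chain of densities whose root polynomials have the same degree as their potentials. The homeomorphism matches the two expansions term by term. Representations of positive functions by functions with the maximal number of zeros are classical for Chebyshev systems \cite{ks}. The potentials of degree $2q$ with $q$ prescribed cuts, and linear interpolation between potentials with the same cuts, were used for regular densities in \cite{cfww}.

Section 2 constructs the densities with prescribed singular points. Section 3 introduces the chains and obtains the global and local homeomorphisms. Section 4 deals with the constraints and with transversal families, and ends with the example of the quartic model.

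\section{Eigenvalue densities with prescribed singular points}

\subsection*{States}

Let $J$ be a closed interval, possibly unbounded. A function is \emph{analytic on $J$} if it is real on $J$ and holomorphic near $J$. Potentials are taken modulo constants, and $\Pol_n$ denotes the real polynomials of degree at most $n$, with $\Pol_{-1}=\{0\}$.

By a \emph{formal solution} on $J$ we mean a function
\begin{equation}\label{formal}
y=h\,\sqrt{D},\qquad D=\prod_{i=1}^{2q}(\lambda-\beta_i),\qquad \int_{\beta_{2j}}^{\beta_{2j+1}}y\,\d x=0\quad(1\leq j<q).
\end{equation}
Here $q\geq1$, the points $\beta_1<\dots<\beta_{2q}$ are interior to $J$, $h$ is analytic on $J$, and $\sqrt D\sim\lambda^q$ is holomorphic outside the \emph{support} $E=\bigcup_j[\beta_{2j-1},\beta_{2j}]$. Writing $y_+$ for the boundary value from above, we set
\begin{equation}\label{data}
\sigma=\frac{\mathrm{Im}\,y_+}{2\pi},\qquad \varphi(x)=\mathrm{Re}\int_{\beta_1}^x y_+\,\d x',\qquad T=\int\sigma\,\d x,\qquad V'(\lambda)=y(\lambda)+2\int\frac{\sigma(x)\,\d x}{\lambda-x}.
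\end{equation}
The two jumps in the last formula cancel, so the \emph{potential} $V$ of $y$ is analytic on $J$. Equation \eqref{eff} holds with $T\rho=\sigma$, and $\varphi=0$ on $E$. For a contour $\Gamma$ around $[\beta_1,\beta_{2q}]$ and $\lambda$ we have
\begin{equation}\label{cont}
V'(\lambda)=\oint_\Gamma\frac{\d\zeta}{2\pi i}\,\frac{y(\zeta)}{\zeta-\lambda},\qquad T=-\frac12\oint_\Gamma\frac{\d\zeta}{2\pi i}\,y(\zeta).
\end{equation}
For a fixed support all these quantities are linear in $y$.

The function $\psi=\sigma+\varphi$ equals $\sigma$ on $E$ and $\varphi$ outside $E$. We call $y$ a \emph{state} if $\psi\geq0$ on $J$ and $\psi$ has finitely many zeros, all interior to $J$. Two known facts will be used.
\begin{itemize}
\item The conditions $\sigma\geq0$, $\varphi\geq0$, $\varphi|_E=0$ characterize the unique minimizer of the logarithmic energy in the field $V$ among measures of mass $T$ on $J$ \cite{st}. Hence a pair $(V,T)$ has at most one state, and $\sigma/T$ is its eigenvalue density.
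\item If $V$ is analytic on $\R$ and confining, then $(V,T)$ has a state on $\R$ for every $T>0$ \cite{dkm,dkmvz}.
\end{itemize}

Away from the $\beta_i$ the function $\psi$ of a state is analytic, so its zeros have even order. If $h$ has a zero of order $n\geq0$ at $\beta_i$, then $\sigma$ and $\varphi$ vanish there with exponents $n+1/2$ and $n+3/2$, and they have the same sign only if $n$ is even. This gives \eqref{mult}, with $\mu(\beta_i)=n+1$. We denote the root polynomial of a state by $R_y$. The support is the closure of $\{R_y<0\}$.

For monic polynomials we write $F\prec G$ if $G/F$ is the square of a nonconstant real polynomial. Let $y$ and $\tilde y$ be states with the same support. We have three rules.
\begin{itemize}
\item[(R1)] For $b>0$ the sum $y+b\,\tilde y$ is a state with root polynomial $\gcd(R_y,R_{\tilde y})$.
\item[(R2)] If $R_y=R_{\tilde y}$, there is at most one $b$ for which $y-b\,\tilde y$ is a state with root polynomial $\succ R_y$.
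\item[(R3)] If moreover $J=\R$ and $\psi/\tilde\psi\to\infty$ at $\pm\infty$, then such a $b$ exists and is positive.
\end{itemize}
Rule (R1) holds because the order of vanishing of a sum of nonnegative functions is the smaller of the two orders. For the other two, notice that when $R_y=R_{\tilde y}$ the quotient $\psi/\tilde\psi$ extends to a positive continuous function on $J$. Indeed, at $\beta_i$ both of its one-sided limits equal the limit of $h/\tilde h$. The function $\psi-b\,\tilde\psi$ is nonnegative, and vanishes somewhere to a higher order than $\tilde\psi$, if and only if
\[
b=\min_J\,\psi/\tilde\psi .
\]
This proves (R2). In the case of (R3) the minimum is attained. The zeros of $\psi-b\,\tilde\psi$ form a bounded set, and they are isolated because $h-b\,\tilde h\not\equiv0$, so $y-b\,\tilde y$ is a state. No multiplicity has decreased, at least one has increased, and their parities are fixed by the support. This proves (R3).

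\subsection*{Interpolation and the EPD equations}

Let $\F_m$ be the set of monic polynomials of degree $2m$ which take negative values and whose roots $a_1\leq\dots\leq a_{2m}$ are real and interior to $J$. For $F\in\F_m$ we call $[a_{2j-1},a_{2j}]$ the \emph{bands} and $G_j=[a_{2j},a_{2j+1}]$, $1\leq j<m$, the \emph{gaps}. Some of them may be single points. We take the branch
\begin{equation}\label{arcsine}
\frac1{\sqrt{F(\lambda)}}=\prod_{j=1}^m\frac1{\sqrt{(\lambda-a_{2j-1})(\lambda-a_{2j})}}=\Big\langle\prod_{j=1}^m\frac1{\lambda-u_j}\Big\rangle .
\end{equation}
The brackets denote the average over independent variables $u_j$, where $u_j$ has the arcsine distribution on the $j$-th band (a point mass if the band is a point).

A function $A$ analytic on $J$ will be called \emph{$F$-admissible} if
\begin{itemize}
\item $\int_{G_j}A\,|F|^{1/2}\,\d x=0$ for every gap of positive length;
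\item $A$ has a zero of order at least $k$ at $c$ whenever $k$ gaps reduce to the point $c$.
\end{itemize}
In that case $y=A\sqrt F$ is a formal solution whose function $\varphi$ vanishes at all the roots of $F$. Moreover
\begin{equation}\label{fact}
A(\lambda)=g(\lambda)\prod_{j=1}^{m-1}(\lambda-\xi_j),\qquad \xi_j\in G_j,
\end{equation}
where $g$ is analytic on $J$ and $\xi_j$ is interior to $G_j$ when this gap has positive length. In particular no nonzero element of $\Pol_{m-2}$ is admissible. Since admissibility consists of $m-1$ linear conditions, every analytic function becomes admissible after subtraction of a unique element of $\Pol_{m-2}$.

Let $V$ be the potential of $y=A\sqrt F$. In Cauchy's formula for $A=y/\sqrt F$ we may replace $y$ by $V'$, because the contribution of the integral in \eqref{data} vanishes when the contour is pushed to infinity. By \eqref{arcsine} we get, in terms of divided differences,
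\begin{equation}\label{AV}
A(\lambda)=\oint\frac{\d\zeta}{2\pi i}\,\frac{V'(\zeta)}{(\zeta-\lambda)\sqrt{F(\zeta)}}=\big\langle V'[\lambda,u_1,\dots,u_m]\big\rangle .
\end{equation}
For fixed $V$ and $\lambda$ this integral solves the EPD equation $E(\frac12,\frac12)$ in each pair of variables $a_i,a_j$, and the average is its Poisson representation. By \eqref{fact} we have $g(\lambda)=A[\lambda,\xi_1,\dots,\xi_{m-1}]$, so that
\begin{equation}\label{gV}
g(\lambda)=\big\langle V'[\lambda,\xi_1,\dots,\xi_{m-1},u_1,\dots,u_m]\big\rangle .
\end{equation}
There are $2m$ nodes in \eqref{gV}. Hence its right-hand side does not change if an element of $\Pol_{2m-1}$ is added to $V$. In particular $V\in\Pol_{2m-1}$ implies $A=0$.

Now let $U$ be analytic on $J$ and put
\begin{equation}\label{Astar}
A_*(\lambda)=\big\langle U'[\lambda,u_1,\dots,u_m]\big\rangle .
\end{equation}
Moving the contour in \eqref{AV} across $\zeta=\lambda$ shows that $A_*\sqrt F-U'$ continues holomorphically to the complement of $[a_1,a_{2m}]$ and is $O(\lambda^{m-1})$ at infinity. Let $A$ be the admissible element of $A_*+\Pol_{m-2}$ and let $V$ be the potential of $A\sqrt F$. Then $V'-U'$ is entire and $O(\lambda^{2m-2})$, so $V\in U+\Pol_{2m-1}$. By the preceding paragraph $A$ is the only admissible function with this property.

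This solution remains continuous when roots collide. Let $F_n\to F$ in $\F_m$, and let $U_n\to U$ locally uniformly in a complex neighbourhood of $J$. Every subsequence has a further subsequence along which the points $\xi_j$ converge. By \eqref{gV}, with $U_n$ in place of $V$, the functions $g_n$ and $A_n$ then converge locally uniformly near $J$. The limit is $F$-admissible, because the integrals over the surviving gaps pass to the limit and each collapsing gap contributes one factor to \eqref{fact}. By \eqref{cont} its potential lies in $U+\Pol_{2m-1}$. Uniqueness shows that the whole sequence converges, and we obtain

\begin{pro}\label{interp}
Given $U$ analytic on $J$ and $F\in\F_m$, there is exactly one $F$-admissible function $A$ such that the potential of
\[
y_{U,F}=A\sqrt F
\]
belongs to $U+\Pol_{2m-1}$. The functions $A$ and $\psi$, the temperature $T$ and the coefficients of $V-U$ are linear in $U$ and continuous in $(U,F)$.
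\end{pro}

\subsection*{Positivity}

Inside the $j$-th band $\sqrt{F}_+=i\,(-1)^{m-j}|F|^{1/2}$, and inside the $j$-th gap $\sqrt F=(-1)^{m-j}|F|^{1/2}$. Together with \eqref{fact} this gives the following signs:
\begin{equation}\label{signs}
\begin{array}{ll}
\mathrm{sgn}\,\sigma=\mathrm{sgn}\,g\quad\mbox{inside the bands}, &
\quad\mathrm{sgn}\,\varphi'=\mathrm{sgn}\big((\xi_j-x)\,g\big)\quad\mbox{inside $G_j$},\\[1mm]
\mathrm{sgn}\,\varphi'=\mathrm{sgn}\,g\quad\mbox{for $x>a_{2m}$}, &
\quad\mathrm{sgn}\,\varphi'=-\mathrm{sgn}\,g\quad\mbox{for $x<a_1$}.
\end{array}
\end{equation}
Let $c$ be a root of $F$ of multiplicity $n$, and let $k$ be the number of gaps which reduce to $c$. If $g(c)\neq0$, then $y$ vanishes at $c$ to the order $k+n/2$. There are three cases:
\begin{equation}\label{orders}
\begin{array}{l|ccc}
\mbox{position of $c$}&\mbox{endpoint of $E$}&\mbox{interior to $E$}&\mbox{outside $E$}\\ \hline
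k&(n-1)/2&n/2&n/2-1\\
k+n/2&n-1/2&n&n-1
\end{array}
\end{equation}
In each case this is the order which corresponds to $\mu(c)=n$ in \eqref{mult}.

Suppose now that $U^{(2m)}>0$ on $J$. By \eqref{gV} and the mean value theorem for divided differences, $g>0$ on $J$. Since $\varphi$ vanishes at the roots of $F$, it follows from \eqref{signs} that $\psi>0$ at all the other points of $J$. Hence $y_{U,F}$ is a state, and by \eqref{orders} its root polynomial is $F$.

Conversely, let $y$ be any state, with potential $V$, and let $F\in\F_m$ satisfy $F=R_y$ or $F\prec R_y$. By \eqref{orders} the quotient $y/\sqrt F$ is analytic and has the required zeros at the collapsed gaps. Its gap integrals vanish because $\varphi=0$ at the roots of $F$. Therefore
\begin{equation}\label{conv}
y=y_{V,F}.
\end{equation}

We claim that a state with $V^{(2m)}>0$ has at most $m$ cuts. Otherwise let $F$ have the last $2m$ endpoints as its roots. By \eqref{formal} there is a zero $x_0$ of $y$ in the open interval $(\beta_{2q-2m},\beta_{2q-2m+1})$. On $J\cap[x_0,\infty)$ the function $y/\sqrt F$ is analytic and $F$-admissible, and there $y$ is a formal solution with potential
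\[
V(x)-2\int_{x'<x_0}\log(x-x')\,\sigma(x')\,\d x' .
\]
The derivative of order $2m$ of this potential is positive. Then \eqref{gV} and \eqref{signs} give $y(x_0)<0$, a contradiction.

Since $q\leq m$, if $\deg R_y\geq2m$ we can remove square factors from $R_y$ until we reach some $F\in\F_m$. By \eqref{conv} and the positivity just proved, $R_y=F$. In summary:

\begin{pro}\label{posit}
Let $U^{(2m)}>0$ on $J$.
\begin{enumerate}
\item For every $F\in\F_m$ the function $y_{U,F}$ is a state with root polynomial $F$.
\item Every state $y$ with potential in $U+\Pol_{2m-1}$ satisfies $\deg R_y\leq2m$. If equality holds, then $y=y_{U,R_y}$.
\end{enumerate}
\end{pro}

The choice $U=\lambda^{2m}$ gives $g=2m$ and defines the \emph{basic states}
\begin{equation}\label{basic}
Y_F=2m\prod_{j=1}^{m-1}(\lambda-\xi_j)\,\sqrt{F(\lambda)},\qquad F\in\F_m .
\end{equation}
The root polynomial of $Y_F$ is $F$, and its potential is a monic polynomial of the same degree as $F$.

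\section{Characterization of the phase diagram}

\subsection*{Chains}

Let $\mathcal P_m$ be the set of monic real polynomials of degree $2m$ which take negative values. It is an open subset of $\R^{2m}$. For $P\in\mathcal P_m$ let $P^{\rm re}$ be the monic factor formed by its real roots, with their multiplicities. A \emph{chain} for $P$ is an expansion
\begin{equation}\label{chain}
P=b_1F_1+\dots+b_lF_l+F,\qquad l\geq0,\quad b_j>0,\quad F_1\prec\dots\prec F_l\prec F,
\end{equation}
in monic real-rooted polynomials. All of them have the sign of $P$ away from their roots, so they take negative values.

Every $P\in\mathcal P_m$ has exactly one chain. Indeed, if $l\geq1$ in \eqref{chain}, then $P/F_1-b_1$ is a nonnegative polynomial with a real zero. This forces
\begin{equation}\label{peel}
F_1=P^{\rm re},\qquad b_1=\min_{\R}\,P/P^{\rm re}.
\end{equation}
In particular $l=0$ exactly when $P$ is real-rooted. If $P$ is not real-rooted and $F_1,b_1$ are defined by \eqref{peel}, then $P-b_1F_1\in\mathcal P_m$ and $F_1\prec(P-b_1F_1)^{\rm re}$. Existence and uniqueness follow by induction on the number of nonreal roots.

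Chains have the following continuity property.
\begin{itemize}
\item[(C)] Let $P_n\to P$ in $\mathcal P_m$. Every subsequence has a further subsequence along which $l$ and the degrees of the $F_j$ are constant, and $b_j$, $F_j$, $F$ converge. The limit, without the terms for which $b_j\to0$, is the chain of $P$.
\end{itemize}
To see this, notice that the roots of $P_n$ are bounded. Hence $F_1$ and $b_1\leq(P_n/F_1)(0)$ are bounded, and so is $P_n-b_1F_1$. By induction all the terms are bounded. The relations $\prec$ survive in the limit because the degrees are constant, and the uniqueness of the chain gives (C). All the limits of the $F_j$ take negative values because $P$ does. In particular the last term $F$ is a continuous function of $P$.

Suppose that the roots of $F$ are interior to $J$. We extend the definition of $y_{U,F}$ by
\begin{equation}\label{map}
y_{U,P}=b_1Y_{F_1}+\dots+b_lY_{F_l}+y_{U,F}.
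\end{equation}
The terms have a common support, so $y_{U,P}$ is a formal solution. Since $\deg F_j\leq 2m-2$, its potential has the form $U+\sum_{k=1}^{2m-1}t_k\lambda^k$. We write
\begin{equation}\label{Theta}
\Theta(U,P)=\bt=(T,t_1,\dots,t_{2m-1}).
\end{equation}
By (C) and Proposition \ref{interp} the map $\Theta$ is continuous.

Let us call $(U,P)$ \emph{positive} if the last term $y_{U,F}$ is a state with root polynomial $F$. Positive pairs have two properties.
\begin{itemize}
\item[(P1)] $y_{U,P}$ is a state with root polynomial $P^{\rm re}$.
\item[(P2)] If $(U,P)$ and $(U,\tilde P)$ are positive and $\Theta(U,P)=\Theta(U,\tilde P)$, then $P=\tilde P$.
\end{itemize}
The first one follows from (R1). For the second one, the uniqueness of states gives $y_{U,P}=y_{U,\tilde P}$, and hence $P^{\rm re}=\tilde P^{\rm re}$. If this polynomial has degree $2m$, then $P=\tilde P$. Otherwise both chains start with $F_1=P^{\rm re}$. Subtracting $b_1Y_{F_1}$ or $\tilde b_1Y_{F_1}$ leaves a state with root polynomial $\succ F_1$, so $b_1=\tilde b_1$ by (R2). We remove this term and repeat the argument.

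\subsection*{The global phase diagram}

Let $J=\R$ and $\inf U^{(2d)}>0$. By Proposition \ref{posit} the pair $(U,P)$ is positive for every $P\in\mathcal P_d$. Thus $\Theta(U,\cdot)$ is a continuous injection of $\mathcal P_d$ into $(0,\infty)\times\R^{2d-1}$.

To prove that it is onto, take any $\bt$ with $T>0$. By Taylor's formula every potential in $U+\Pol_{2d-1}$ exceeds a positive multiple of $x^{2d}$ for large $|x|$. Hence $\bt$ has a state $y$, and $R=R_y$ has degree at most $2d$. If $\deg R=2d$, then $y=y_{U,R}$. If $\deg R<2d$, the effective potential of $Y_R$ is $O(x^{2d-2})$, so (R3) applies to $y$ and $Y_R$. It gives $b_1>0$ such that $y-b_1Y_R$ is a state with root polynomial $\succ R$. The potential of this state is again in $U+\Pol_{2d-1}$, so we may repeat the step. The degree of the root polynomial increases each time and cannot exceed $2d$. When it reaches $2d$ we have written $y$ in the form \eqref{map} for some chain.

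By Brouwer's invariance of domain a continuous bijection between open subsets of $\R^{2d}$ is a homeomorphism. We have proved our main result.

\begin{pro}\label{global}
Let $U$ be real analytic on $\R$ with $\inf U^{(2d)}>0$, for instance $U=\lambda^{2d}$. Then
\[
\Theta(U,\cdot):\ \mathcal P_d\longrightarrow(0,\infty)\times\R^{2d-1}
\]
is a homeomorphism. If $\bt=\Theta(U,P)$, the $H$ model with potential $U+\sum_{k=1}^{2d-1}t_k\lambda^k$ and temperature $T$ has root polynomial $P^{\rm re}$. In particular its cuts form the closure of $\{P<0\}$, and it is singular if and only if $P$ has a multiple real root.
\end{pro}

Every topological question on the classes $\M_{\bmu}$ is now a question on real polynomials, whose stratification by real multiplicities is well understood \cite{kos,ksw}. The polynomials with word $\bmu$ are the products $\prod_i(\lambda-c_i)^{\mu_i}\,p(\lambda)$, where $c_1<\dots<c_r$ and $p$ is monic and positive. Both $(c_1,\dots,c_r)$ and $p$ range over open convex sets. In a limit, neighbouring real roots may collide and conjugate pairs may reach the real axis. Each of these events can be undone by a small perturbation. This yields

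\begin{pro}\label{classes}
In the family of Proposition \ref{global}:
\begin{enumerate}
\item $\M_{\bmu}$ is nonempty if and only if $\sum_i\mu_i$ is even and at most $2d$, and some $\mu_i$ is odd. The points $c_1<\dots<c_r$ can then be prescribed arbitrarily.
\item Each nonempty $\M_{\bmu}$ is homeomorphic to $\R^{2d-\kappa}$. In particular the regular phase with $q$ cuts is homeomorphic to $\R^{2d}$ for $q=1,\dots,d$.
\item The closure of $\M_{\bmu}$ in $\{T>0\}$ is the union of the classes whose words are obtained from $\bmu$ by repeatedly replacing two neighbouring entries by their sum or inserting an entry $2$.
\end{enumerate}
\end{pro}

For example, the class $\M^{\rm sing}_{H,n_1,n_2}$ of \cite{kmm} contains the eigenvalue density of a confining potential of degree $2d$ exactly when $n_1,n_2$ are even and $n_1+n_2\leq2d-2$.

\subsection*{The local phase diagram for analytic potentials}

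We now drop the assumption on $U^{(2d)}$. Let $J$ be compact, and let $\Omega\supset J$ be a bounded convex domain symmetric about $\R$. Let $\mathcal B$ be the Banach space of bounded holomorphic functions on $\Omega$ which are real on $J$, modulo constants. Fix $V_0\in\mathcal B$ and $T_0>0$ having a state $y_0$ on $J$, with root polynomial
\begin{equation}\label{P0}
P_0=\prod_{i=1}^r(\lambda-c_i)^{\mu_i},\qquad \deg P_0=2m .
\end{equation}
Every confining analytic potential fits this setting if $J$ is large and $\Omega$ is thin. The states on $J$ and on $\R$ then agree for all the perturbations which keep $\varphi$ positive outside $J$.

Choose a closed complement $\mathcal U$ of $\Pol_{2m-1}$ in $\mathcal B$ and write $V=U+\sum_{k=1}^{2m-1}t_k\lambda^k$ with $U\in\mathcal U$. In this way $(U,\bt)\in\mathcal U\times\R^{2m}$ are linear coordinates for $(V,T)$. By \eqref{conv} we have $y_0=y_{U_0,P_0}=A_0\sqrt{P_0}$.

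We claim that all the pairs $(U,P)$ near $(U_0,P_0)$ are positive. By (C) it suffices to consider a sequence $(U_n,F_n)\to(U_0,P_0)$ with $F_n\in\F_m$, and to prove positivity for large $n$ along a subsequence. As in Section 2 we may assume that the points $\xi_j$ and the functions $g_n$ converge, so that $A_0=g\prod_j(\lambda-\xi_j)$.

By \eqref{orders} the order of $A_0$ at $c_i$ is exactly the number of gaps which collapse to $c_i$. Hence $g(c_i)\neq0$, and the limit points $\xi_j$ of the other gaps are different from all the $c_i$. Since $y_0$ is a state, \eqref{signs} gives $g(c_i)>0$. Choose small open intervals $I_i\ni c_i$ with disjoint closures, on which $g>0$ and which contain none of those other points $\xi_j$. For large $n$ we have $g_n>0$ on $I_i$. Then \eqref{signs} and \eqref{orders} show that on $I_i$ the function $\psi_n$ is positive except at the roots of $F_n$, where it has the prescribed multiplicities. On the rest of $J$ it converges uniformly to $\psi_0$, which has a positive minimum there. The claim follows.

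By (P2) the continuous map $(U,P)\mapsto(U,\Theta(U,P))$ is injective near $(U_0,P_0)$. If $P$ is identified with its vector of coefficients, this map differs from the identity by a locally bounded map with values in $\{0\}\times\R^{2m}$. Schauder's invariance of domain \cite{gd} states that an injective map of the form $\mathrm{id}+K$ on an open subset of a Banach space is open, provided $K$ is continuous with relatively compact range. Therefore:

\begin{pro}\label{local}
The map $(U,P)\mapsto(U,\Theta(U,P))$ is a homeomorphism from a neighbourhood of $(U_0,P_0)$ in $\mathcal U\times\mathcal P_m$ onto a neighbourhood of $(V_0,T_0)$ in $\mathcal B\times\R$. The image of $(U,P)$ has a state with root polynomial $P^{\rm re}$.
\end{pro}

Thus the monic polynomial $P$ plays for the eigenvalue density the role which the Weierstrass polynomial plays for an analytic function.

\section{Constraints and unfoldings of the singular classes}

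We keep the setting of Proposition \ref{local}. The map $\Theta$ need not be smooth. We first show that it is analytic in the directions which translate the clusters of roots.

Let $F\in\F_n$, $n\leq m$, have all its roots in fixed small disjoint neighbourhoods of the points $c_i$. For small $\eps\in\R^r$ let $F^\eps$ be obtained by adding $\eps_i$ to the roots near $c_i$. Assume first that the roots of $F$ are simple. The admissible function of Proposition \ref{interp} is then given by a formula of Heine type,
\begin{equation}\label{heine}
A(\lambda)=\frac{\displaystyle\int\big\langle U'[\lambda,x_1,\dots,x_{n-1},u_1,\dots,u_n]\big\rangle\prod_{j}(\lambda-x_j)\,w_F(x)\,\d x}{\displaystyle\int w_F(x)\,\d x},
\end{equation}
where the integrals are over $G_1\times\dots\times G_{n-1}$ and
\[
w_F(x)=\prod_{i<j}(x_j-x_i)\,\prod_j|F(x_j)|^{1/2}.
\]
Indeed, $A_*[\lambda,x_1,\dots,x_{n-1}]\prod_j(\lambda-x_j)$ differs from $A_*(\lambda)$ by an element of $\Pol_{n-2}$. Its product with $\prod_{i<j}(x_j-x_i)$ is antisymmetric in $\lambda$ and $x_j$. Hence the right-hand side of \eqref{heine} lies in $A_*+\Pol_{n-2}$ and has vanishing gap integrals.

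Let $\theta$ be the function which sends each root of $F$ to the corresponding root of $F^\eps$ and is affine between consecutive roots. Its slope is $1$ within each cluster, and the clusters are a fixed distance apart. Hence
\begin{equation}\label{quot}
|\theta(x)-x|\leq|\eps|,\qquad\Big|\frac{\theta(x)-\theta(x')}{x-x'}-1\Big|\leq C\,|\eps|,
\end{equation}
with $C$ independent of $F$. In formula \eqref{heine} for $F^\eps$ we substitute $\theta(x_j)$ and $\theta(u_j)$ for the variables. The arcsine distributions are preserved and the constant Jacobians cancel. The weight becomes $w_F(x)$ times a bounded number of the quotients in \eqref{quot}, each raised to the power $1$ or $1/2$.

The resulting expression makes sense for complex $\eps$, for which \eqref{quot} still holds. On a polydisc independent of $F$ the product of the quotients differs from $1$ by less than $1/2$. Fix a contour $\Gamma\subset\Omega$ around $J$. For $\lambda$ on and inside $\Gamma$, the admissible function of $(U,F^\eps)$ is therefore holomorphic in $\eps$ on this polydisc and bounded by a constant times $\|U\|$, uniformly in $F$. By Proposition \ref{interp} and Vitali's theorem the same holds when $F$ has multiple roots.

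For $P$ near $P_0$, with chain \eqref{chain}, we define
\begin{equation}\label{action}
\eps\cdot P=b_1F_1^\eps+\dots+b_lF_l^\eps+F^\eps .
\end{equation}
This is again a chain. Hence the real roots of $\eps\cdot P$ are those of $P$, shifted by $\eps_i$ near $c_i$. By (C) the polynomial $\eps\cdot P$ and its derivatives in $\eps$ are continuous in $(\eps,P)$. Applying the uniform bound above to each term of \eqref{map}, and using \eqref{cont} and Vitali's theorem, we obtain the property that we need.
\begin{itemize}
\item[(A)] $\Theta(U,\eps\cdot P)$ is affine in $U$ and analytic in $(U,\eps)$. It is continuous in $(U,\eps,P)$, and so are its derivatives in $\eps$.
\end{itemize}

\subsection*{The constraints}

The polynomials near $P_0$ with word $\bmu$ are the $P_0^\eps$. By Proposition \ref{local} the class $\M_{\bmu}$ is therefore given near $(V_0,T_0)$ by
\begin{equation}\label{param}
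\bt=\Theta(U,P_0^\eps).
\end{equation}
Let us show that the derivative $\partial_\eps\Theta$ is injective at $(U_0,\eps=0)$. We use a dot for the derivative along a vector $\dot\eps$ in its kernel, so that $\dot V'=0$ and $\dot T=0$.

By \eqref{formal} the function $\dot y\,\sqrt D=\dot h\,D+h\,\dot D/2$ is analytic on $J$. By \eqref{data} the function $\dot y$ continues holomorphically to the exterior of $\Gamma$, and it is $O(\lambda^{-2})$ at infinity. Thus $\dot y\,\sqrt D\in\Pol_{q-2}$. Since $y$ vanishes at the endpoints, differentiation of the conditions in \eqref{formal} shows that $\dot y$ has zero integral over each of the $q-1$ gaps of $E$. So this polynomial has at least $q-1$ zeros, and $\dot y=0$.

On the other hand, near $c_i$ we have $y^2=(\lambda-c_i-\eps_i)^{e_i}\,G(\lambda,\eps)$, where $e_i\geq1$, $G$ is analytic and $G(c_i,0)\neq0$. The coefficient of $(\lambda-c_i)^{e_i-1}$ in the derivative of $y^2$ is $-e_i\,G(c_i,0)\,\dot\eps_i$. Hence $\dot\eps=0$.

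We can thus solve $r$ of the $2m$ equations \eqref{param} for $\eps$. The other $2m-r=\kappa$ equations express $\kappa$ components of $\bt$ as analytic functions of $U$ and of the remaining $r$ components. We conclude:

\begin{pro}\label{constraints}
Near each of its points the class $\M_{\bmu}\subset\mathcal B\times\R$ is defined by $\kappa=\sum_i(\mu_i-1)$ real analytic constraints
\[
f_1(V,T)=\dots=f_\kappa(V,T)=0,
\]
whose differentials with respect to $(T,t_1,\dots,t_{2m-1})$, $2m=\sum_i\mu_i$, are linearly independent. In particular the cells of Proposition \ref{classes} are real analytic submanifolds.
\end{pro}

\subsection*{Transversal families}

Let $\mathcal Q$ be the set of polynomials $Q$ near $P_0$ such that, in the last term of the chain of $Q$, the roots near $c_i$ have mean $c_i$ for every $i$. Each $P$ near $P_0$ is uniquely of the form
\begin{equation}\label{slice}
P=\eps\cdot Q,\qquad Q\in\mathcal Q,
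\end{equation}
with $\eps$ small. By (C) both $\eps$ and $Q=(-\eps)\cdot P$ are continuous in $P$. We shall identify with $\mathcal Q$ the transversal directions of a family of potentials and of a standard family of polynomials.

Let $s\mapsto(U(s),\bt(s))$, $s\in\R^k$, be a $C^1$ family which passes through $(V_0,T_0)$ at $s=0$ and is transversal to $\M_{\bmu}$ there. Put
\[
\Phi(s,\eps;Q)=\bt(s)-\Theta(U(s),\eps\cdot Q).
\]
By (A) this function is $C^1$ in $(s,\eps)$, with derivatives continuous in $(s,\eps,Q)$. By \eqref{param}, transversality means that its differential in $(s,\eps)$ is onto at $(0,0;P_0)$. The kernel has dimension $k+r-2m=k-\kappa$. It projects injectively to the $s$-space because $\partial_\eps\Theta$ is injective. Choose a linear map $L:\R^k\to\R^{k-\kappa}$ which is injective on this projection. Then the system
\begin{equation}\label{ift}
\Phi(s,\eps;Q)=0,\qquad Ls=v
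\end{equation}
has an invertible differential in $(s,\eps)$. By the implicit function theorem with continuous parameters it has a unique small solution, which is continuous in $(Q,v)$. Conversely, $s$ determines $v$, and it determines $(\eps,Q)$ continuously through Proposition \ref{local} and \eqref{slice}. Hence $s\mapsto(Q,v)$ is a local homeomorphism from $\R^k$ to $\mathcal Q\times\R^{k-\kappa}$.

Now consider the standard family
\begin{equation}\label{standard}
P_\tau=\prod_{i=1}^rp_i(\lambda-c_i),\qquad p_i(x)=x^{\mu_i}+\sum_{j=2}^{\mu_i}\tau_{ij}\,x^{\mu_i-j},\qquad\tau\in\R^\kappa,
\end{equation}
and the equation $P_\tau-\eps\cdot Q=0$. Its differential in $(\tau,\eps)$ at $(0,0;P_0)$ is
\[
(\dot\tau,\dot\eps)\longmapsto P_0\sum_{i=1}^r\Big(\frac{\mu_i\,\dot\eps_i}{\lambda-c_i}+\sum_{j=2}^{\mu_i}\frac{\dot\tau_{ij}}{(\lambda-c_i)^j}\Big).
\]
By partial fractions this is an isomorphism onto $\Pol_{2m-1}$. The same argument shows that $\tau\mapsto Q$ is a local homeomorphism from $\R^\kappa$ to $\mathcal Q$. Finally, two polynomials with the same $Q$ have the same real roots up to a translation of each cluster. Composing the two homeomorphisms we get

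\begin{pro}\label{versal}
Let a $C^1$ family of pairs $(V,T)\in\mathcal B\times\R$ with $k$ parameters be transversal to $\M_{\bmu}$ at a point. Near that point there are continuous coordinates $(\tau,v)\in\R^\kappa\times\R^{k-\kappa}$ with the following property. For each $i$, the endpoints and singular points near $c_i$, with their multiplicities, are a translate of the real roots of
\[
x^{\mu_i}+\tau_{i2}\,x^{\mu_i-2}+\dots+\tau_{i\mu_i}.
\]
There are no other endpoints or singular points.
\end{pro}

Transversality is a generic property. All the classes near $(V_0,T_0)$ have $\sum_i\mu_i\leq2m$, so by Proposition \ref{constraints} the $\bt$-directions are transversal to all of them. By Sard's theorem, almost every small constant shift of $\bt$ makes a $C^\infty$ family in this neighbourhood transversal to every class. Such a family meets only the classes with
\[
\sum_i(\mu_i-1)\leq k,
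\]
and Proposition \ref{versal} lists all its local phase diagrams. For $k=2$ the singular sector consists of arcs (one point with $\mu=2$), crossings of two arcs (two such points) and cusps (one point with $\mu=3$). Swallowtails ($\mu=4$) first appear for $k=3$.

\subsection*{Example: the quartic model}

Let $U=\lambda^4$. By Proposition \ref{classes} there are seven classes:
\[
(1,1),\ (1,1,1,1);\qquad(2,1,1),\ (1,2,1),\ (1,1,2);\qquad(3,1),\ (1,3),
\]
of codimensions $0$, $1$ and $2$ respectively. Consider the even polynomials $P=(\lambda^2-\beta^2)(\lambda^2+b)$. For $b>0$ the chain is $P=b\,(\lambda^2-\beta^2)+\lambda^2(\lambda^2-\beta^2)$, and \eqref{map} gives
\[
y=(4\lambda^2+2b)\sqrt{\lambda^2-\beta^2},\qquad t_2=b-\beta^2,\qquad T=\tfrac14\,\beta^2(\beta^2+2b).
\]
For $-\beta^2<b\leq0$ the polynomial is real-rooted, and
\[
y=4\lambda\sqrt P,\qquad t_2=b-\beta^2,\qquad T=\tfrac14\,(\beta^2+b)^2.
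\]
The double root at $b=0$ corresponds to the familiar merging line $T=t_2^2/4$.

We now examine the singular sector near the class $(1,3)$. It is invariant under translations and dilations of $\lambda$, so we may take the cut to be $[-1,1]$. The singular states near $P_0=(\lambda+1)(\lambda-1)^3$ then have $P=(\lambda^2-1)(\lambda-a)^2$, with $a=1+\alpha$ and $\alpha$ small. By \eqref{basic},
\[
y=4\,(\lambda-a)(\lambda-\xi)\sqrt{\lambda^2-1}.
\]
For $\alpha\leq0$ we have $\xi=a$. For $\alpha>0$ the point $\xi$ is the mean of $[1,a]$ for the weight $(a-x)\sqrt{x^2-1}$, so that $\xi=1+3\alpha/7+O(\alpha^2)$.

Write $V'/4=x^3+g_2\,x+g_3$ with $x=\lambda+t_3/4$. The expansion $y=V'-2T/\lambda+O(\lambda^{-2})$ gives
\[
g_2=a\xi-\frac12-\frac{(a+\xi)^2}3,\qquad g_3=\frac{(a+\xi)(a\xi+1)}3-\frac{2(a+\xi)^3}{27},\qquad T=a\xi+\frac14 .
\]
In terms of $w=(a+\xi-2)/5$ and $z=(a-1)(\xi-1)$ these formulas read
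\begin{align*}
\hat g_2&:=-\tfrac65\,g_2=1+2w+10w^2-\tfrac65z,\\
\hat g_3&:=\tfrac{27}{20}\,g_3=1+3w-\tfrac{15}4w^2+\tfrac9{10}z-\tfrac{25}2w^3+\tfrac94wz,\\
\hat T&:=\tfrac45\,T=1+4w+\tfrac45z .
\end{align*}
The two functions
\[
X=\tfrac12\log\hat g_2-\tfrac14\log\hat T,\qquad Z=\tfrac12\log\hat g_2+\tfrac83\log\hat g_3-\tfrac94\log\hat T
\]
are invariant under translations and dilations, and $(t_3,T,X,Z)$ are analytic local coordinates on the parameter space. On the singular sector
\[
X=6w^2-\tfrac45z+O(\alpha^3),\qquad Z=36\,w\,\big(\tfrac15z-w^2\big)+O(\alpha^4).
\]
Thus the class $(1,3)$ is $X=Z=0$, and along the two adjacent classes
\begin{equation}\label{cusp}
\begin{array}{llll}
(1,2,1),\ \alpha<0:&\ X\sim\dfrac{4\alpha^2}{25},&\ Z\sim\dfrac{72\alpha^3}{125},&\ \dfrac{Z}{X^{3/2}}\to-9,\\[4mm]
(1,1,2),\ \alpha>0:&\ X\sim\dfrac{36\alpha^2}{245},&\ Z\sim\dfrac{72\alpha^3}{1715},&\ \dfrac{Z}{X^{3/2}}\to\dfrac{\sqrt5}3 .
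\end{array}
\end{equation}
The ratio $-27/\sqrt5$ of these limits is the known ratio for the two edges of the Gurevich-Pitaevskii zone \cite{pot}.

The discriminant, in contrast, has a symmetric cusp. The curve
\[
P_\delta=(\lambda+1)(\lambda-1-\delta)^2(\lambda-1+2\delta)=P_0-3\delta^2(\lambda^2-1)+2\delta^3(\lambda+1)
\]
has word $(1,2,1)$ for small $\delta<0$ and $(1,1,2)$ for small $\delta>0$. Suppose that a local $C^2$ diffeomorphism from polynomials to parameters preserves the words. After affine changes of $\lambda$ we may assume that it sends $P_0$ to the point considered above. Along the image of the curve we have
\[
(X,Z)=\delta^2\,\mathbf e_2+\delta^3\,\mathbf e_3+O(\delta^4).
\]
The tangent vectors at $P_0$ to the polynomials with word $(1,3)$ are divisible by $(\lambda-1)^2$, and $\lambda^2-1$ is not. Hence $\mathbf e_2\neq0$. Since $Z=O(X^{3/2})$ by \eqref{cusp}, the vector $\mathbf e_2$ points along the positive $X$-axis. But then $Z/X^{3/2}$ has opposite limits as $\delta\to0^\pm$, which contradicts \eqref{cusp}. We have shown

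\begin{pro}\label{nosmooth}
Near a point of the class $(1,3)$ of the quartic model, no $C^2$ diffeomorphism between $\mathcal P_2$ and the parameter space preserves the words. Consequently the homeomorphisms of Propositions \ref{global} and \ref{versal} cannot in general be replaced by $C^2$ diffeomorphisms.
\end{pro}

\begin{thebibliography}{99}

\bibitem{dkm} P. Deift, T. Kriecherbauer and K. T-R McLaughlin, \emph{New results on the equilibrium measure for logarithmic potentials in the presence of an external field}, J. Approx. Theory \textbf{95} (1998) 388--475.

\bibitem{dkmvz} P. Deift, T. Kriecherbauer, K. T-R McLaughlin, S. Venakides and X. Zhou, \emph{Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory}, Comm. Pure Appl. Math. \textbf{52} (1999) 1335--1425.

\bibitem{km} A. B. J. Kuijlaars and K. T-R McLaughlin, \emph{Generic behavior of the density of states in random matrix theory and equilibrium problems in the presence of real analytic external fields}, Comm. Pure Appl. Math. \textbf{53} (2000) 736--785.

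\bibitem{kmm} B. Konopelchenko, L. Mart\'{\i}nez Alonso and E. Medina, \emph{On the singular sector of the Hermitian random matrix model in the large $N$ limit}, arXiv:1005.4773.

\bibitem{kmm2} B. Konopelchenko, L. Mart\'{\i}nez Alonso and E. Medina, \emph{Spectral curves in gauge/string dualities: integrability, singular sectors and regularization}, J. Phys. A \textbf{46} (2013), arXiv:1301.7082.

\bibitem{cf} G. Colombo and A. Figalli, \emph{Generic regularity of equilibrium measures for the logarithmic potential with external fields}, arXiv:2412.15825.

\bibitem{amm} G. \'Alvarez, L. Mart\'{\i}nez Alonso and E. Medina, \emph{Phase transitions in multi-cut matrix models and matched solutions of Whitham hierarchies}, J. Stat. Mech. (2010) P03023.

\bibitem{mor} A. Mart\'{\i}nez-Finkelshtein, R. Orive and E. A. Rakhmanov, \emph{Phase transitions and equilibrium measures in random matrix models}, arXiv:1302.3647.

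\bibitem{cg} T. Claeys and T. Grava, \emph{Critical asymptotic behavior for the Korteweg-de Vries equation and in random matrix theory}, arXiv:1210.8352.

\bibitem{cgm} T. Claeys, T. Grava and K. D. T-R McLaughlin, \emph{Asymptotics for the partition function in two-cut random matrix models}, arXiv:1410.7001.

\bibitem{cfww} C. Charlier, B. Fahs, C. Webb and M. D. Wong, \emph{Asymptotics of Hankel determinants with a multi-cut regular potential and Fisher-Hartwig singularities}, arXiv:2111.08395.

\bibitem{ks} S. Karlin and W. J. Studden, \emph{Tchebycheff Systems: with Applications in Analysis and Statistics}, Interscience, New York, 1966.

\bibitem{st} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, Berlin, 1997.

\bibitem{kos} V. P. Kostov, \emph{On a stratification defined by real roots of polynomials}, arXiv:math/0208219.

\bibitem{ksw} G. Katz, B. Shapiro and V. Welker, \emph{Real polynomials with constrained real divisors. I. Fundamental groups}, arXiv:1908.07941.

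\bibitem{gd} A. Granas and J. Dugundji, \emph{Fixed Point Theory}, Springer, New York, 2003.

\bibitem{pot} G. V. Potemin, \emph{Algebro-geometric construction of self-similar solutions of the Whitham equations}, Russian Math. Surveys \textbf{43} (1988) 252--253.

\end{thebibliography}

\end{document}
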